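# Optimal Concrete Security Bounds and Simulator Synthesis for Arithmetic Multi-Party Computation Protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** A concrete security proof bounds an attacker's advantage from above, but does not say how far the bound is from the truth. Existing tools for Multi-Party Computation (MPC) produce such a bound only after the user has written a simulator and a proof.

We show that the *optimal* bound can be computed from the code alone, for all loop-free IPDL protocols over the fields $\mathbb F_{p^\lambda}$. Given two protocols and $\varepsilon>0$, our algorithm outputs a closed formula in $\lambda$ that is within a factor $1-\varepsilon$ of the best advantage of any adaptive, computationally unbounded adversary. It also outputs a polynomial-time attack that matches the formula. Hence computational and statistical indistinguishability coincide for these protocols and are decidable, which answers a question of Barthe, Jacomme and Kremer. For $n$ concurrent sessions, we compute a formula that is tight up to a constant factor for all $n$ and $\lambda$.

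We then ask whether the simulator can be found automatically as well. For semi-honest evaluation of deterministic functions, we construct an efficient simulator with near-optimal error. For general functionalities, we prove that the existence of a simulator is undecidable, whether or not it must be efficient.

## 1 Introduction

In simulation-based security [3], a protocol $\mathsf{Real}$ is secure if no adversary can tell it apart from an ideal functionality composed with a simulator. To choose parameters, we need to know the adversary's advantage as a function of the security parameter. Sojakova, Codescu and Gancher [1] showed how to extract an upper bound on this function from a proof in the process calculus IPDL [2].

Their work leaves three tasks to the user. The first is to write the proof, which takes over nine thousand lines for the GMW protocol. The second is to judge whether the bound is tight. For instance, a hybrid argument over $n$ sessions loses a factor $n$, and there may be no attack that justifies this loss. The third is to write the simulator. Automating that task is posed as future work in [1].

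We study all three tasks for *arithmetic* protocols, which sample, compute with and compare elements of a finite field of size $q=p^\lambda$. The class includes the information-theoretic cores of GMW, BGW and SPDZ over such fields, for any fixed circuit and number of parties. Oblivious transfer, commitments and preprocessing are represented by ideal functionalities. Corrupted parties may be malicious.

For one value of $\lambda$, the optimal advantage can be found by searching a game tree of exponential size. The difficulty is to treat all $\lambda$ at once. In a secure protocol, the real and ideal probabilities agree in their leading terms. The advantage is what remains after this cancellation, passed through absolute values and alternating sums and maxima.

We show that the remainder cannot concentrate. Once a bounded number of explicit values of a message are removed, its maximum over that message is controlled by its moments. We can therefore eliminate the messages one at a time, losing an arbitrarily small *relative* error at each step.

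### 1.1 Contributions

We obtain:

- an algorithm that computes the optimal advantage as a function of $\lambda$, to any relative precision, together with a matching efficient attack (Theorem 1);
- a decision procedure for indistinguishability (Corollary 1);
- a computable bound for any number of concurrent sessions, tight up to a constant factor (Theorem 2);
- undecidability of simulator synthesis (Theorem 3), and a complete solution for semi-honest function evaluation (Theorem 4).

**Limitations of our model.** The characteristic $p$ and the protocol text are fixed while $\lambda$ grows. Some restriction on the text is necessary (Section 6.1). Concurrent sessions use independent randomness. We do not automate reductions to hardness assumptions. Our bounds hold at every adversarial cost, however, so they can serve as axiom bounds in [1, Theorem 1] alongside such assumptions.

**Limitations of our algorithms.** For fixed protocols and precision, the formulas and attacks run in time polynomial in $\lambda$. For the algorithm that produces them we prove only termination. We have not implemented it.

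**Structure of paper.** Section 3 introduces the model and an example. Section 4 proves the main theorem, Section 5 treats concurrent sessions, and Section 6 treats simulator synthesis. Two lemmas are proved in the appendices.

## 2 Related Work

We use the calculus of [2] and the adversary model of [1]. Both papers give sound proof systems whose derivations are supplied by the user. Overture [5] automates checks of secrecy and integrity properties. GAuV [6] automates proofs of perfect semi-honest security for protocol instances. None of these systems computes the optimal advantage.

The closest work is by Barthe, Jacomme and Kremer [4], on non-interactive programs over finite fields of fixed characteristic. They decide *exact* equivalence for all $\lambda$ by comparing zeta functions. The translation from programs to point counts and linear recurrences is theirs. They also raise the problem of indistinguishability, and decide it for programs that return one bit. To our knowledge, the general case was open even without interaction.

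Chatzidakis, van den Dries and Macintyre [7] estimate the size of a definable set over $\mathbb F_q$ with relative error $O(q^{-1/2})$. Such estimates detect constant advantages, but the whole advantage of a secure protocol lies inside their error term. Approximating a supremum within a class of functions closed under integration is an idea from motivic integration [8]. There it is known up to a constant factor for formally non-negative functions [9]. We need to allow cancellation, obtain a factor $1+\varepsilon$, and make every step effective.

Our main tool is the quasi-orthogonality of trace functions, a standard consequence of Deligne's theorem [10, 11]. Effectivity comes from Madore and Orgogozo [12] and Katz [13]. Efficient evaluation comes from Lauder and Wan [14].

Avital, Kontorovich, Vershynin and Zou [15] characterize the distance between product distributions up to a constant factor. Our Lemma 4 extends their formula for identical factors to adaptively interleaved interactive sessions.

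## 3 Overview: Arithmetic Protocols and Optimal Bounds

### 3.1 Background: IPDL

An IPDL protocol is a finite parallel composition of assignments $o:=R$. The *reaction* $R$ is a loop-free program that may read channels, sample and branch. It returns the value of the channel $o$. Each channel is set at most once, and channels may be hidden.

An adversary works in rounds. Before each round, the protocol runs until no step is possible. The resulting distribution does not depend on the order of the steps. The adversary then assigns an input channel or queries an output channel. At the end it accepts or rejects. A malicious party is modeled by exposing its channels to the adversary.

**Definition 1 (Arithmetic protocol).** Fix a prime $p$. A protocol is *arithmetic* if its signature consists of:

- one base type, in addition to the built-in unit, Boolean and product types;
- the operations $0,1,+,\times$, inversion with $0^{-1}=0$, and an equality test;
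- uniform sampling from the base type and from the Booleans.

At security parameter $\lambda\ge1$, the base type is $\mathbb F_q$ with $q=p^\lambda$. The field is represented by an irreducible polynomial known to all algorithms.

**Definition 2 (Optimal advantage).** Let $P$ and $Q$ have the same inputs and outputs. The *advantage* of an adversary is the absolute difference between its acceptance probabilities against $P$ and against $Q$. We write $\mathsf{opt}_\lambda(P,Q)$ for the largest advantage of any adversary, with no bound on its cost.

The protocols are *computationally indistinguishable* if adversaries of polynomial cost have negligible advantage. In a security statement, $P$ is $\mathsf{Real}$ and $Q$ is $\mathsf{Ideal}\,\|\,\mathsf{Sim}$, with the channels between $\mathsf{Ideal}$ and $\mathsf{Sim}$ hidden.

### 3.2 Example: An Imperfect Mask

Let $p=2$. Protocol $P$ publishes $a^3+b^3$ for uniform $a,b$, and $Q$ publishes a uniform element. For odd $\lambda$, cubing is a bijection and the advantage is zero.

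For even $\lambda$, let $\chi$ be a cubic character. The classical evaluation by Jacobi sums shows that $a^3+b^3=y$ has $3q-2$ solutions if $y=0$, and $q-2\pm2\sqrt q\,\mathrm{Re}\,\chi(y)$ solutions otherwise. Therefore
$$\mathsf{opt}_\lambda(P,Q)=\tfrac23\,q^{-1/2}+O(q^{-1}).$$
For $n$ sessions, a hybrid argument gives $O(n/\sqrt q)$. By Lemma 4, the true order is $\min(1,\sqrt{n/q})$.

Even for this one-line protocol, the advantage oscillates with $\lambda$, has a fractional exponent, and grows more slowly with $n$ than the hybrid argument suggests.

### 3.3 The Main Theorem

**Theorem (informal).** *For arithmetic protocols, the optimal advantage is, to any desired relative precision, the square root of a ratio of two linear recurrence sequences in $\lambda$. These sequences, and an efficient attack that achieves the advantage, can be computed from the protocols.*

Since the error is relative, the theorem determines the leading constant even when the advantage is exponentially small.

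## 4 Computing the Optimal Advantage

Throughout, "for large $\lambda$" means beyond a threshold that can be computed from the given data. We write $F\asymp G$ if $G/C\le F\le CG$ for large $\lambda$ and all values of the other arguments, with a computable constant $C$. The maximum of an empty set is $0$.

### 4.1 Counting Functions

**Definition 3 (Counting function).** A *counting function* of a tuple $x$ of field variables is a finite sum of terms
$$c\,q^{e}\,\#\{w\in\mathbb F_q^m:\varphi(x,w)\},$$
where $c\in\mathbb Q$, $e\in\mathbb Z$, and $\varphi$ is a Boolean combination of polynomial equations over $\mathbb F_p$.

One such expression defines a function for every $\lambda$. Counting functions are effectively closed under sums, products and summation over a variable. By inclusion–exclusion, we may take each $\varphi$ to be a system of equations, or even a single equation. We use three known facts.

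- **(F1)** If a variety in $\mathbb A^N$ is defined by $k$ equations of degree at most $d$, the sum of its compactly supported $\ell$-adic Betti numbers is at most $6\cdot2^k(kd+3)^{N+1}$ [13].
- **(F2)** A counting function without variables has the form $\sum_\alpha c_\alpha\alpha^\lambda$, where each $\alpha$ is algebraic and $|\alpha|$ is an integer power of $\sqrt p$. This follows from the trace formula and [10, 3.3.1]. By (F1), the number of terms has a computable bound. The minimal linear recurrence can therefore be computed from finitely many values.
- **(F3)** A fixed counting function can be evaluated exactly at a given $x$ in time polynomial in $\lambda$ [14].

### 4.2 Protocols as Games

Consider a game with $K$ moves. Each move is a field element, and belongs either to the adversary or to the protocol according to a fixed schedule.

A *system* is a non-negative function $R$ on sequences of at most $K$ moves, equal to $1$ on the empty sequence. It satisfies $R(x,y)=R(x)$ when $y$ is an adversary move, and $\sum_yR(x,y)=R(x)$ when $y$ is a protocol move. Against a deterministic strategy, a transcript $z$ consistent with the strategy has probability $R(z)$.

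**Lemma 1 (Normal form).** *From arithmetic protocols $P,Q$ with the same interface, one can compute a game and two systems, also written $P,Q$. Adversaries and game strategies translate into each other, preserving advantage and polynomial running time. On $\mathbb F_q^K$, each system is a counting function with a single term, whose coefficient is positive.*

*Proof.* Outputs never change once set, only the first assignment to an input has an effect, and the protocol is idle between assignments. So we may assume that the adversary reads the status of all outputs at the start and after each assignment. We may also assume that it makes as many assignments as there are inputs, some of which may be passes.

Encode statuses, channel names and values by fixed-length tuples of field elements. Treat an ill-formed or repeated assignment as a pass. This defines the game.

Each sampling instruction runs at most once, so its result can be drawn in advance. Suppose there are $a$ field samples and $b$ bits, and encode bits as solutions of $w^2=w$. Symbolic execution has finitely many branches. Introduce a variable for each intermediate value, set to $0$ on branches that do not compute it. We obtain a quantifier-free formula whose solutions correspond bijectively to the samples that produce the protocol moves of $z$ in reply to its adversary moves. The number of solutions, multiplied by $2^{-b}q^{-a}$, is the value of the system at $z$. ∎

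Put $D=P-Q$. For a deterministic strategy, the best decision is to accept when $D(z)>0$. Its advantage is $\frac12\sum|D(z)|$, summed over consistent transcripts. By backward induction, $\mathsf{opt}_\lambda(P,Q)=V_0$, where
$$V_K=\tfrac12|D|,\qquad
V_{i-1}(x)=\begin{cases}\max_yV_i(x,y)&\text{if move $i$ is the adversary's,}\\ \sum_yV_i(x,y)&\text{otherwise.}\end{cases}\tag{1}$$

### 4.3 Flatness

The next lemma contains the geometry that we need. It is proved in Appendix A.

**Lemma 2 (Flatness).** *Let $G_1,\dots,G_k$ be counting functions of $(x,y)$, where $y$ is a single variable. One can compute an integer $r\ge1$ and a quantifier-free formula $E(x,y)$ with the following properties.*

*Each set $E_x=\{y\in\overline{\mathbb F}_p:E(x,y)\}$ has at most $r$ elements. Split $\mathbb F_q$ into two **parts**. The points outside $E_x$ each have weight $1/q$, and the points inside each have weight $1/r$. Write $\langle h\rangle_Y$ for the weighted sum of $h$ over a part $Y$, and put $\kappa(d)=2(d+1)^{r^2}$.*

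*If $d\ge1$ and $\sqrt q\ge5r^2\kappa(d)$, then*
$$\max_Yh^2\le\kappa(d)\,\langle h^2\rangle_Y$$
*for every $x$, each part $Y$, and every real polynomial $h$ of degree at most $d$ in $G_1(x,\cdot),\dots,G_k(x,\cdot)$.*

The coefficients of $h$ may depend on $x$ and $\lambda$. It will be essential that $\kappa(d)$ grows only polynomially in $d$.

Each part has total weight at most $1$. If $G$ is a counting function, then $\langle G\rangle_Y$ is a counting function of $x$. The elements of $E_x$ are roots of polynomials in the formula $E$ that do not vanish identically at $x$. Hence $E_x\cap\mathbb F_q$ can be listed in polynomial time by Berlekamp's algorithm.

Suppose that $G\ge0$ is one of the $G_j$, and that $A=\langle G\rangle_Y>0$. With $\kappa=\kappa(1)$, we have
$$G\le\kappa A\ \text{ on }Y,\qquad\text{and}\qquad\{y\in Y:G\ge A/2\}\ \text{ has weight at least }\ \frac1{2\kappa}.\tag{2}$$
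The first claim follows from $(\max G)^2\le\kappa\langle G^2\rangle\le\kappa A\max G$. For the second, if the set has weight $\rho$, then $A\le A/2+\rho\kappa A$.

### 4.4 Eliminating One Move

Let $S\ge0$ be a counting function. An *$S$-fraction* is a quotient $H/S^m$, where $H$ is a counting function. We consider it only where $S>0$.

**Definition 4 (Elementary and approximable functions).** A function $W$ is *elementary* if it is given as $\sqrt S\,H/S^m$ where $S>0$, and as $0$ elsewhere, together with a constant $C$ such that $1/C\le H/S^m\le C$ for large $\lambda$.

A function $V\ge0$ is *approximable* if, for each rational $\delta>0$, one can compute an elementary $W$ with $(1-\delta)V\le W\le(1+\delta)V$ for large $\lambda$.

**Lemma 3 (Elimination).** *If $V(x,y)$ is approximable, then so are $\sum_yV(x,y)$ and $\max_yV(x,y)$. Moreover, for each $\eta>0$ one can construct a probabilistic polynomial-time algorithm that, for large $\lambda$ and on input $x$, returns $y$ with*
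$$\mathbb E\,V(x,y)\ge(1-\eta)\max_{y'}V(x,y').$$

*Proof.* Sums and maxima of non-negative numbers preserve relative errors. So we may assume that $V$ is itself elementary, with data $S,H,m,C$. Multiplying both $H$ and $S^m$ by $S$, we may assume that $m\ge1$ and that $H=0$ wherever $S=0$.

On the region $\{(t,g):t\ge0,\ t^m/C\le g\le Ct^m\}$, define
$$\psi(t,g)=g/t^{m-1/2},\qquad\psi(0,0)=0.$$
This function is continuous, and $\sqrt t/C\le\psi\le C\sqrt t$. For every $A>0$,
$$V=\sqrt A\;\psi(S/A,\ H/A^m).\tag{3}$$

*Step 1: continuous functions of fractions.* Let $A\ge0$ be a counting function. Let $f$ be a tuple of $A$-fractions with values in a given compact semialgebraic set, and let $\phi$ be a positive continuous semialgebraic function on that set. Then $\sqrt A\,\phi(f)$ is approximable. Indeed, by Weierstrass's theorem, a rational polynomial approximates $\phi$ to any relative precision. We can find one by enumeration, using Tarski's decision procedure. A polynomial in $A$-fractions is again an $A$-fraction.

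In particular, the sum and the maximum of two elementary functions are approximable. Apply (3) to both with $A=S_1+S_2$. On the compact set where $t_1+t_2=1$, both $\psi_1+\psi_2$ and $\max(\psi_1,\psi_2)$ are positive. The same closure properties follow for approximable functions. Multiplication by $q$ or by a positive integer also preserves approximability.

Now apply Lemma 2 to $S$ and $H$. It suffices to show that $\langle V\rangle_Y$ and $\max_YV$ are approximable for each of the two parts $Y$.

*Step 2: normalization.* Fix a part and put $A=\langle S\rangle_Y$. If $A=0$, then $V$ vanishes on $Y$. Otherwise put $t=S/A$ and $g=H/A^m$. By (2), $0\le t\le\kappa$, and $\langle t\rangle=1$. Since $\sqrt t\ge t/\sqrt\kappa$,
$$\frac1{C\sqrt\kappa}\le\langle\psi(t,g)\rangle\le\max_Y\psi(t,g)\le C\sqrt\kappa.\tag{4}$$
Let $\delta>0$ be small. Choose a rational polynomial $\Pi$, of degree at most $d$ with $d\ge1$, such that $|\Pi-\psi|\le\delta$ on the part of the region where $t\le\kappa$. Below, the constants in $O(\delta)$ depend only on $C$ and $\kappa$.

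*Step 3: sums.* By (3) and (4),
$$\langle V\rangle=(1+O(\delta))\sqrt A\,\langle\Pi(t,g)\rangle.$$
Each $\langle S^aH^b\rangle$ is a counting function, so $\langle\Pi(t,g)\rangle$ is an $A$-fraction. By (4), it lies between two positive constants. Thus $\sqrt A\,\langle\Pi(t,g)\rangle$ is elementary.

*Step 4: maxima.* Put $\mu=\max_Y|\Pi(t,g)|$. Then $\max_YV=(1+O(\delta))\sqrt A\,\mu$. Lemma 2, applied to $h=\Pi(t,g)^N$, gives for large $\lambda$
$$\langle\Pi^{2N}\rangle\le\mu^{2N}\le\kappa(Nd)\,\langle\Pi^{2N}\rangle.\tag{5}$$
Since $\kappa(Nd)$ is polynomial in $N$, we can choose $N$ with $2\kappa(Nd)\le(1+\delta)^{2N}$. Then
$$\max_YV=(1+O(\delta))\sqrt A\,\langle\Pi^{2N}\rangle^{1/(2N)}.$$
By (4) and (5), the $A$-fraction $\langle\Pi^{2N}\rangle$ lies in a known compact interval of positive numbers. Step 1 applies to its $2N$-th root. As $\delta$ is arbitrary, both closure claims follow.

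*Step 5: finding a good move.* Let $\rho$ be the weight of the points where $|\Pi|\ge\mu/(1+\delta)$. By (5),
$$1\le\kappa(Nd)\big(\rho+(1+\delta)^{-2N}\big),$$
so $\rho\ge1/(2\kappa(Nd))$. At these points, $V\ge(1-O(\delta))\max_YV$.

Thus a constant number of random field elements includes a near-maximizer of the part outside $E_x$, with probability at least $1-\delta$. The algorithm draws these elements and adds all of $E_x\cap\mathbb F_q$. It evaluates $V^2$ at each candidate by (F3), and returns the best. ∎

### 4.5 Concrete and Asymptotic Security

**Theorem 1 (Optimal concrete security).** *There is an algorithm that takes arithmetic protocols $P,Q$ with the same interface and a rational $\varepsilon\in(0,1)$. It outputs rational linear recurrence sequences $u,v$ and a probabilistic polynomial-time adversary $\mathsf{Adv}$. With*
$$B(\lambda)=\sqrt{u_\lambda/v_\lambda}\qquad(\text{and }B(\lambda)=0\text{ if }v_\lambda=0),$$
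*we have, for every $\lambda\ge1$,*
$$(1-\varepsilon)B(\lambda)\ \le\ \text{advantage of }\mathsf{Adv}\ \le\ \mathsf{opt}_\lambda(P,Q)\ \le\ B(\lambda).$$

*Proof.* The function $V_K$ is elementary, with $S=H=D^2/4$ and $m=1$. By (1) and Lemma 3, every $V_i$ is approximable.

Let $W=\sqrt S\,H/S^m$, with $m\ge1$, approximate $V_0$ with relative error $\delta$. Put $B=W/(1-\delta)$. Then
$$V_0\le B\le\frac{1+\delta}{1-\delta}V_0,\qquad B^2=\frac{H^2}{(1-\delta)^2S^{2m-1}}.$$
Here $S$ and $H$ have no variables. By (F2), the numerator and denominator are computable linear recurrence sequences.

The adversary chooses each of its moves with the algorithm of Lemma 3 for the corresponding $V_i$, with $\eta=\delta$. It accepts if $D(z)>0$, which it tests by (F3). For fixed coins, the difference of its acceptance probabilities is $\frac12\sum|D(z)|$ over consistent transcripts. Backward induction along (1) shows that the expectation of this sum is at least $(1-\delta)^KV_0$. We choose $\delta$ with $(1-\delta)^{K+1}/(1+\delta)\ge1-\varepsilon$.

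This proves the claim beyond a computable threshold. Below the threshold, we find the rational number $V_0$ and an optimal strategy by exhaustive search. We store these strategies in $\mathsf{Adv}$ and correct the initial terms of $u$ and $v$. A linear recurrence sequence remains one when finitely many terms are changed. ∎

**Corollary 1 (Decidability).** *For arithmetic protocols, the following are equivalent and decidable:*

1. *$P$ and $Q$ are computationally indistinguishable;*
2. *$\mathsf{opt}_\lambda(P,Q)$ is negligible;*
3. *$\mathsf{opt}_\lambda(P,Q)=O(q^{-w})$ for some $w>0$.*

*Unless the advantage is eventually zero, one can compute a rational $w\ge0$ for which it is $O(q^{-w})$ but not $o(q^{-w})$.*

*Proof.* The proof of Theorem 1 gives $\mathsf{opt}_\lambda\asymp\sqrt S$. By (F2), we can compute an expression $S=\sum c_\alpha\alpha^\lambda$ with distinct $\alpha$ and non-zero $c_\alpha$. If the sum is empty, the advantage is eventually zero.

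Otherwise let $\rho=\max|\alpha|$, so that $S=O(\rho^\lambda)$. The Cesàro mean of $S^2/\rho^{2\lambda}$ tends to $\sum_{|\alpha|=\rho}|c_\alpha|^2>0$. Hence $S$ is not $o(\rho^\lambda)$. Put $w=-\frac12\log_p\rho$. This number is rational by (F2), and non-negative because advantages are at most $1$.

If $w>0$, all three conditions hold. If $w=0$, the adversary of Theorem 1 has constant advantage for infinitely many $\lambda$, and all three fail. ∎

## 5 Tight Bounds for Concurrent Sessions

Let $P^n$ be the parallel composition of $n$ copies of $P$ on disjoint channels. By the argument of Lemma 1, an adversary for $P^n$ plays $n$ games and chooses adaptively which one to advance.

**Theorem 2 (Concurrent sessions).** *From arithmetic protocols $P,Q$ with the same interface, one can compute a constant $C$, integers $a_1,\dots,a_J\ge0$, and non-negative linear recurrence sequences $u_1,\dots,u_J$ with the following property. For all $n,\lambda\ge1$, the advantage $\mathsf{opt}_\lambda(P^n,Q^n)$ is within a factor $C$ of*
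$$\min\Big\{1,\ \max_{j\le J}\sqrt{u_j(\lambda)}\cdot\min\Big(nq^{-a_j},\sqrt{nq^{-a_j}}\Big)\Big\}.$$

The $j$-th term can be read as an event of probability $q^{-a_j}$ that reveals a coin of bias $\sqrt{u_j}$. The term grows linearly in $n$ while the event is unlikely to have occurred, and as $\sqrt n$ afterwards.

The proof uses two lemmas. Put
$$M=\frac{P+Q}2,\qquad U=\frac{P-Q}{P+Q},\qquad\theta(u)=\frac{u^2}{1+|u|},$$
with $U=0$ where $M=0$. The function $\theta$ is even and convex. For $c\ge1$, it satisfies
$$\theta(u)\le\min(|u|,u^2)\le2\theta(u),\qquad c\,\theta(u)\le\theta(cu)\le c^2\theta(u).\tag{6}$$
For $s>0$, let $\Psi(s)$ be the maximum of $\mathbb E\,\theta(U(z)/s)$ over strategies for a single session of $M$, where $z$ is the full transcript. If $P\ne Q$, then $\Psi$ decreases continuously from $\infty$ to $0$, and we define $s_n$ by $n\Psi(s_n)=1$. If $P=Q$, we put $s_n=0$.

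**Lemma 4 (Interactive tensorization).** *For any two systems with $K$ moves,*
$$\tfrac1{160}\min(1,s_n)\le\mathsf{opt}(P^n,Q^n)\le20K\min(1,s_n).$$

The proof is in Appendix B.

**Lemma 5 (Level sets).** *One can compute a finite partition of $\{z:M(z)>0\}$ into sets $X_j$, and integers $e_j$, such that $M\asymp q^{-e_j}$ on $X_j$. For large $\lambda$, each indicator $1_{X_j}$ is a computable counting function.*

*Proof.* Call a set *definable* if it is given by a first-order formula in the language of rings. In all sufficiently large finite fields, such a formula is equivalent to a Boolean combination of formulas $\exists t\,(g(x,t)=0)$ with a single quantified variable [16]. The theory of finite fields is decidable [17], so we can find this combination and the threshold by search.

Let $N(x)$ count the roots of $g(x,\cdot)$, and let $Z(x)$ indicate that $g(x,\cdot)$ is the zero polynomial. The indicator of $\exists t\,(g=0)$ is
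$$Z+(1-Z)\Big(1-\prod_{i=1}^{\deg_tg}(1-N/i)\Big).$$
Hence indicators of definable sets are counting functions for large $\lambda$.

Apply Lemma 2 to the indicator of a definable set $X$. Let $X'$ consist of the $x$ whose fiber has a point outside $E_x$, and let $X''$ consist of those whose fiber is non-empty. Both are definable, and (2) gives
$$\sum_y1_X(x,y)\asymp q\,1_{X'}(x)+1_{X''}(x).$$
Iterating over the counted variables in Lemma 1 yields $M\asymp\sum_iq^{f_i}1_{Z_i}$, with integers $f_i$ and definable sets $Z_i$. Take the $X_j$ to be the atoms of the Boolean algebra generated by the $Z_i$ that lie in their union. ∎

*Proof of Theorem 2.* The number $\Psi(s)$ is obtained from $M\,\theta(U/s)$ by the same sums and maxima as in (1). Put $G_j=q^{2e_j}D^21_{X_j}$. By Lemma 5 and (6),
$$M\,\theta(U/s)\asymp\sum_jq^{-e_j}\,\theta\big(\sqrt{G_j}/s\big),$$
uniformly in $s$.

This form survives each step of (1). A sum or maximum over $y$ can be applied to the finitely many terms separately, at the cost of a constant factor. For a counting function $G\ge0$ and either part $Y$ from Lemma 2, (2) and (6) give
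$$\big\langle\theta(\sqrt G/s)\big\rangle_Y\ \asymp\ \max_Y\theta(\sqrt G/s)\ \asymp\ \theta\big(\sqrt{\langle G\rangle_Y}\,/s\big).$$
Passing from the weighted sum to the plain sum contributes a factor $q$ or $r$. After $K$ steps, we obtain
$$\Psi(s)\asymp\sum_jq^{-a_j}\,\theta\big(\sqrt{u_j}/s\big),$$
where $a_j\in\mathbb Z$ and the $u_j\ge0$ are counting functions without variables.

Put $\nu_j=nq^{-a_j}$ and $s^*=\max_j\sqrt{u_j}\min(\nu_j,\sqrt{\nu_j})$. If $s^*=0$, then $\Psi=0$ and $s_n=0$. Otherwise, at $s=s^*$ each quantity $\nu_j\min(\sqrt{u_j}/s,\ u_j/s^2)$ is at most $1$, and one of them equals $1$. Hence $n\Psi(s^*)\asymp1$. The scaling inequalities in (6) give $s_n\asymp s^*$, and Lemma 4 gives the formula for large $\lambda$.

A term with $a_j<0$ is unchanged if we replace $(a_j,u_j)$ by $(0,q^{-a_j}u_j)$. For each of the finitely many small $\lambda$, the advantage is either zero for all $n$, or lies between $\mathsf{opt}_\lambda(P,Q)>0$ and $1$. We set the $u_j(\lambda)$ to $0$ or $1$ accordingly, and enlarge $C$. ∎

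## 6 Simulator Synthesis

We now suppose that only $\mathsf{Real}$ and $\mathsf{Ideal}$ are given. A simulator *works* if $\mathsf{Real}$ and $\mathsf{Ideal}\,\|\,\mathsf{Sim}$ are computationally indistinguishable. An *arbitrary* simulator is any probabilistic strategy. It may depend on $\lambda$ and has no bound on its cost.

### 6.1 General Functionalities

Corollary 1 gives a search procedure that finds an arithmetic simulator whenever one exists: enumerate the candidates and test each. The next theorem shows that no procedure can also detect all negative instances.

**Theorem 3 (Undecidability of synthesis).** *From a two-counter machine, one can compute arithmetic protocols $\mathsf{Real}$ and $\mathsf{Ideal}$, in which the simulator receives one message and returns one bit, such that:*

1. *if the machine halts after $L$ steps, an arithmetic simulator limits every adversary's advantage to $2p^L/q$;*
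2. *if it never halts, one polynomial-time adversary has advantage at least $1/(4\lambda)$ against every arbitrary simulator, for every $\lambda$.*

*Hence the existence of a working arithmetic simulator is $\Sigma^0_1$-complete. Existence is undecidable for every class of simulators that contains the arithmetic ones.*

*Proof.* Halting from zero counters is $\Sigma^0_1$-complete [19]. We may assume that a counter is decremented only after it has been tested to be non-zero.

*Encoding.* Given $t\in\mathbb F_q$, represent the integer $i$ by $t^{p^i}$. A *configuration* $c$ consists of a control state, a pair $(a,a')$ of field elements for each counter, and a clock $k\in\mathbb F_q$. The control state is encoded in bits, and invalid codes count as halted.

Define the successor $c^+$ of a non-halted configuration by following the machine's instruction. An increment replaces $a$ by $a^p$, a decrement replaces $a'$ by $(a')^p$, and a zero test checks whether $a=a'$. Every step also replaces $k$ by $k^p$.

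Let $c_0$ be the initial configuration with all field entries equal to $t$, and put $c_{i+1}=c_i^+$. Let $d\le\lambda$ be the degree of $t$ over $\mathbb F_p$. The elements $t^{p^i}$ with $0\le i<d$ are distinct. So $c_0,\dots,c_{d-1}$ follow the true run of the machine, for as long as it has not halted.

*The protocols.* Both protocols publish a uniform $t$, read one request, and output a bit. The functionality sends $t$ and a configuration to the simulator, which answers with a bit $e$. In the table, $\beta$ is a private fair bit.

| Request | $\mathsf{Real}$ outputs | $\mathsf{Ideal}$ sends | $\mathsf{Ideal}$ outputs |
|---|---|---|---|
| start | $1$ | $c_0$ | $e$ |
| $c$ not halted, $k^p\ne t$ | $\beta$ | $c$ if $\beta=0$, else $c^+$ | $e\oplus\beta$ |
| $c$ not halted, $k^p=t$ | $0$ | $c$ | $e$ |
| $c$ halted | $0$ | $c$ | $0$ |

*The halting case.* Put $f(c)=1$ if there is an $i\in\{0,\dots,L\}$ such that $k=t^{p^i}$ and $c$ reaches a halted configuration within $L-i$ steps. Otherwise put $f(c)=0$. A loop-free arithmetic reaction computes $f$, and the simulator answers with it.

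Suppose that $d>L$. We check the first three rows; the fourth is immediate.

- We have $f(c_0)=1$, since the first $L$ steps follow the true run.
- Let $c$ be non-halted with $k^p\ne t$. A witness $i$ for $c$ satisfies $i<L$, and then $i+1$ is a witness for $c^+$. A witness $i$ for $c^+$ satisfies $i>0$, and then $i-1$ is a witness for $c$, because $k\mapsto k^p$ is injective. So $f(c)=f(c^+)$, and $e\oplus\beta$ is a fair bit.
- Let $c$ be non-halted with $k^p=t$. A witness $i<L$ would give $t^{p^{i+1}}=t$, contradicting $d>L$. So $f(c)=0$.

The two protocols therefore behave identically unless $d\le L$. That event has probability at most $\sum_{i=1}^Lp^i/q\le2p^L/q$.

*The non-halting case.* The adversary reads $t$ and computes $d$ and $c_0,\dots,c_{d-1}$. None of these configurations is halted, and only the last has $k^p=t$.

Let $f_i$ be the probability that the simulator answers $1$ on $(t,c_i)$. It answers $0$ with probability at most $1-f_i$. Consider the following $d+1$ tests. The *gap* of a test is its real acceptance probability minus its ideal one.

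- Request start, and accept on output $1$. The gap is $1-f_0$.
- Request $c_i$ with $i<d-1$, and accept on output $0$. The gap is at least $(f_i-f_{i+1})/2$.
- Request $c_{d-1}$, and accept on output $0$. The gap is at least $f_{d-1}$.

The gaps sum to at least $1-f_0/2+f_{d-1}/2\ge1/2$. Let $N$ be a power of two with $\lambda+1\le N\le2\lambda$. The adversary picks one of $N$ indices uniformly, and runs the test with that index. It rejects if there is no such test. Its advantage is at least $1/(4\lambda)$.

Membership in $\Sigma^0_1$ follows from the search described before the theorem. ∎

If the machine halts after exactly $L$ steps, the attack still succeeds for all $\lambda\le L$. So the security parameter at which an asymptotically secure protocol becomes concretely secure has no computable bound in terms of $\mathsf{Real}$ and $\mathsf{Ideal}$.

The encoding also shows why Corollary 1 fixes the protocol text. Consider the family that samples $t$, chains $\lambda$ copies of the successor map, and reports whether one of $c_0,\dots,c_{d-1}$ is halted. It is indistinguishable from the constant *false* exactly when the machine never halts.

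### 6.2 Semi-Honest Function Evaluation

In this setting, an arithmetic reaction maps the parties' inputs $x$ to a pair $(\mathsf{View}(x),\mathsf{Out}(x))$. These are the view of the corrupted parties and the outputs of all parties. Deterministic arithmetic reactions give the intended outputs $f(x)$, and the permitted leakage $\mathsf{leak}(x)$. Usually the leakage consists of the corrupted parties' inputs and outputs.

The *error* of a simulator is
$$\max_x\ \mathrm{TV}\Big(\big(\mathsf{View}(x),\mathsf{Out}(x)\big),\ \big(\mathsf{Sim}(\mathsf{leak}(x)),f(x)\big)\Big),$$
where TV is total variation distance. Let $e^*(\lambda)$ be the least error of an arbitrary simulator.

**Theorem 4 (Semi-honest synthesis).** *It is decidable whether $e^*$ is negligible. Moreover, one can construct a probabilistic polynomial-time simulator with error at most $3e^*(\lambda)+2^{-\lambda^2}$.*

*Proof.* Define
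$$\alpha=\max_x\Pr[\mathsf{Out}(x)\ne f(x)],\qquad
\gamma=\max_{\mathsf{leak}(x)=\mathsf{leak}(x')}\mathrm{TV}\big(\mathsf{View}(x),\mathsf{View}(x')\big).$$
Then $\alpha\le e^*$, and $\gamma\le2e^*$ by the triangle inequality. The folklore simulator finds any $x'$ with the given leakage and samples $\mathsf{View}(x')$. Its error is at most $\alpha+\gamma$. Thus $e^*\le\alpha+\gamma\le3e^*$.

Both quantities are optimal advantages between arithmetic protocols. For $\alpha$, compare the protocol that reads $x$ and reports whether $\mathsf{Out}(x)=f(x)$ with one that reads $x$ and reports *true*. For $\gamma$, both protocols read $(x,x')$. They output $\mathsf{View}(x)$ and $\mathsf{View}(x')$ respectively if the leakages agree, and the same constant otherwise. Corollary 1 now decides negligibility.

It remains to find $x'$ efficiently. We choose one coordinate $y$ at a time. The number of completions with the required leakage is a counting function of the leakage, the earlier coordinates and $y$. By (2), if it is positive at some point outside the exceptional set of Lemma 2, then it is positive at a constant fraction of all points.

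We try the exceptional points and $O(\lambda^2)$ random points, testing each by (F3). The probability of failure, including failures of rejection sampling, can be made at most $2^{-\lambda^2}$. For small $\lambda$ we use exhaustive search. ∎

## 7 Future Work

The main question left open is the cost of computing the bounds. Our algorithm computes a stratification for étale cohomology, which is far from practical. Messages in common MPC protocols often have low degree in the random values, and the exceptional sets may then be accessible by linear algebra.

A second direction is to treat large prime fields. This requires a stratification that is effective uniformly in $p$, and a replacement for the small-characteristic algorithm in (F3). Finally, Theorems 3 and 4 leave room for natural classes of maliciously secure protocols with decidable synthesis, such as those where the transcript determines the corrupted parties' inputs.

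## A Flatness: Proof of Lemma 2

Fix a prime $\ell\ne p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Suppose that $x$ has $m$ coordinates. The $G_j$ are linear combinations of the fiber counts of finitely many morphisms $f_a:X_a\to\mathbb A^{m+1}$, with each $X_a$ affine over $\mathbb F_p$.

**The exceptional set.** For a morphism $f$ of schemes of finite type over $\overline{\mathbb F}_p$, the constructible sheaves $R^if_!(\mathbb Z/\ell)$ can be computed explicitly [12, Theorem 0.9 and the remark following it]. We can therefore compute a finite partition of $\mathbb A^{m+1}_{\overline{\mathbb F}_p}$ into locally closed sets on which all the $R^if_{a!}(\mathbb Z/\ell)$ are locally constant.

Exactly one of these sets meets the line $\{x\}\times\mathbb A^1$ in a cofinite subset. Let $E^0$ consist of the points $(x,y)$ outside that subset. It is constructible and has finite fibers. Let $E$ be the union of its finitely many Galois conjugates. Then $E$ is defined over $\mathbb F_p$. Quantifier elimination for algebraically closed fields gives a formula for $E$ and a bound on the size of its fibers.

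We will choose $r$ at least as large as this bound. The lemma holds on the exceptional part, because there $\max h^2\le r\langle h^2\rangle$ and $r\le\kappa(d)$.

**Uniform bounds on the line.** Fix $x\in\mathbb F_q^m$, and let $\mathcal U=\mathbb A^1_{\mathbb F_q}\setminus E_x$. The sheaves $R^if_{a!}(\mathbb Z/\ell)$ are locally constant on $\mathcal U$. By the long exact sequences, so are those with coefficients $\mathbb Z/\ell^j$. Hence the $R^if_{a!}\overline{\mathbb Q}_\ell$ are lisse on $\mathcal U$. Let $\mathcal F$ be their direct sum, together with one constant sheaf.

The rank of $\mathcal F$ is bounded by (F1), applied to fibers. A lisse sheaf on $\mathcal U$ has compactly supported cohomology only in degrees $1$ and $2$, so the Leray spectral sequences degenerate. Thus $h^1_c(\mathcal U,\mathcal F)$ is bounded by the Betti numbers of $\mathcal U$ and of the restrictions of the $X_a$ to $\mathcal U$. These restrictions need just one extra variable and one extra equation, of degree at most $|E_x|+1$, so (F1) applies again.

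Choose $r$ to bound $|E_x|$, the rank of $\mathcal F$, and $h^1_c(\mathcal U,\mathcal F)$. This choice is computable and independent of $x$ and $\lambda$.

The curve $\mathcal U$ has $b$ punctures in $\mathbb P^1$, with $1\le b\le r+1$. For a lisse sheaf $\mathcal H$, the Grothendieck–Ogg–Shafarevich formula [18, Chapter 2] states that
$$h^2_c(\mathcal H)-h^1_c(\mathcal H)=(2-b)\operatorname{rank}\mathcal H-\operatorname{Sw}(\mathcal H).$$
Here $\operatorname{Sw}$ is the sum of the breaks at all punctures, counted with multiplicity. It follows that $\operatorname{Sw}(\mathcal F)\le2r$, so every break of $\mathcal F$ is at most $2r$.

Tensor products, duals, subquotients and constant twists preserve this bound on breaks [18, Chapter 1]. For every $\mathcal H$ obtained from $\mathcal F$ by these operations, we get
$$h^1_c(\mathcal H)\le\big(1+(r-1)+2r(r+1)\big)\operatorname{rank}\mathcal H\le5r^2\operatorname{rank}\mathcal H.\tag{7}$$

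**Expanding $h$.** The sheaf $\mathcal F$ has a constant summand. By the trace formula, $h$ is therefore a linear combination, on $\mathcal U(\mathbb F_q)$, of the trace functions of the irreducible constituents of $\mathcal F^{\otimes d}$. These constituents are pure [10, 3.3.1 and 3.4.1]. We twist them to weight zero, which rescales their trace functions.

By Clifford theory, an irreducible constituent that is not geometrically irreducible is induced from a proper extension of the constant field. Its trace function vanishes on $\mathcal U(\mathbb F_q)$. Two geometrically irreducible constituents that are geometrically isomorphic differ by a constant twist, so their trace functions are proportional. Hence
$$h=\sum_jc_jt_j,$$
where the $t_j$ are the trace functions of geometrically irreducible, pairwise geometrically non-isomorphic sheaves $\mathcal G_j$ of weight zero. Let $r_j$ be their ranks.

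The matrix coefficients of non-isomorphic irreducible representations of a group are linearly independent. On the geometric fundamental group, the matrix coefficients of the $\mathcal G_j$ are polynomials of degree $d$ in those of $\mathcal F$, of which there are at most $r^2$. Therefore
$$\sum_jr_j^2\le\Lambda:=(d+1)^{r^2}.$$
Since $|t_j|\le r_j$, the Cauchy–Schwarz inequality gives
$$\max|h|^2\le\Big(\sum_j|c_j|r_j\Big)^2\le\Lambda\sum_j|c_j|^2.\tag{8}$$

**Quasi-orthogonality.** The function $t_i\overline{t_j}$ is the trace function of $\mathcal G_i\otimes\mathcal G_j^\vee$. The group $H^2_c$ of this sheaf vanishes if $i\ne j$. If $i=j$, it is one-dimensional, with Frobenius eigenvalue $q$. The eigenvalues on $H^1_c$ have modulus at most $\sqrt q$ [10, 3.3.1]. By the trace formula and (7),
$$\big|\langle t_i\overline{t_j}\rangle-\delta_{ij}\big|\le5r^2r_ir_j\,q^{-1/2}.$$
Using the second inequality of (8), we obtain
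$$\langle h^2\rangle\ge\big(1-5r^2\Lambda q^{-1/2}\big)\sum_j|c_j|^2\ge\tfrac12\sum_j|c_j|^2$$
whenever $\sqrt q\ge10r^2\Lambda=5r^2\kappa(d)$. Together with (8), this gives $\max h^2\le2\Lambda\langle h^2\rangle=\kappa(d)\langle h^2\rangle$. ∎

## B Interactive Tensorization: Proof of Lemma 4

The case $P=Q$ is trivial. We may assume that adversaries complete every session. Single-session expectations are taken under $M$.

**Upper bound.** Put $s=s_n$. If $s>1/(2K)$, the bound is trivial, so suppose that $s\le1/(2K)$. We use a standard truncation of martingale differences to build a system between $P$ and $M$.

Let $U_j$ be the value of $U$ on the first $j$ moves, and put $\Delta_j=U_j-U_{j-1}$. Under every strategy, $(U_j)$ is a martingale with $U_0=0$, and $\Delta_j=0$ at adversary moves. Convexity and (6) give $\theta(a-b)\le2\theta(a)+2\theta(b)$. By Jensen's inequality,
$$\mathbb E\,\theta(\Delta_j/s)\le4\Psi(s)=4/n.$$
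By (6) again,
$$\mathbb E\big[|\Delta_j|\,1_{|\Delta_j|>s}\big]\le8s/n,\qquad\mathbb E\big[\Delta_j^2\,1_{|\Delta_j|\le s}\big]\le8s^2/n.\tag{9}$$

Let $\Delta'_j$ be $\Delta_j1_{|\Delta_j|\le s}$ minus its conditional mean given the earlier moves. This definition does not depend on the strategy, and $|\Delta'_j|\le2s$. Since $2Ks\le1$, the function
$$R(z_1,\dots,z_j)=M(z_1,\dots,z_j)\Big(1+\sum_{i\le j}\Delta'_i\Big)$$
is a system.

The difference $\Delta_j-\Delta'_j$ equals $\Delta_j1_{|\Delta_j|>s}$ minus its conditional mean. So (9) gives $\mathsf{opt}(P,R)\le8Ks/n$. The hybrid argument then gives $\mathsf{opt}(P^n,R^n)\le8Ks$.

For every single-session strategy, the Kullback–Leibler divergence of $R$ from $M$ is at most the $\chi^2$-divergence. By orthogonality of martingale differences and (9), the latter is
$$\mathbb E\Big(\sum_j\Delta'_j\Big)^2=\sum_j\mathbb E(\Delta'_j)^2\le8Ks^2/n.$$

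For $n$ sessions with transcripts $z^1,\dots,z^n$, the log-likelihood ratio is $\sum_i\log(R(z^i)/M(z^i))$. Under $R^n$, each $z^i$ is distributed as the transcript of a randomized single-session strategy, which runs the other sessions internally. The total divergence is therefore at most $8Ks^2$. Pinsker's inequality gives $\mathsf{opt}(R^n,M^n)\le2\sqrt K\,s$.

Thus $\mathsf{opt}(P^n,M^n)\le10Ks$. The same holds for $Q$, and the triangle inequality gives the upper bound.

**Lower bound.** Put $s=\min(1,s_n)$. There is an integer $k\le n$ with $1/2\le k\Psi(s)\le1$. If $s=s_n$, take $k=n$. Otherwise take $k=\lfloor1/\Psi(1)\rfloor$, and use $\Psi(1)\le1/2$.

Run a strategy that attains $\Psi(s)$ independently on $k$ sessions. For one session, put $u=U/s$ and $\gamma=\mathbb E\min(|u|,u^2)$. By (6), $1/(2k)\le\gamma\le2/k$. Define
$$g=\tfrac1{20}\max(-1,\min(1,u)).$$
Since $\mathbb Eu=0$, we have
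$$|\mathbb Eg|\le\gamma/20,\qquad\mathbb E[Ug]=s\gamma/20,\qquad\mathbb Eg^2\le\gamma/400.$$

The expectations of $e^{\mathrm ig}$ under $P$ and $Q$ are $\phi_\pm=\mathbb E[(1\pm U)e^{\mathrm ig}]$. Since $|U|\le1$ and $s\le1$,
$$|\phi_\pm-1|\le\frac\gamma{20}+\frac\gamma{20}+\frac\gamma{400}\le\frac1{4k}.$$
Since $g$ has the sign of $U$ and $|\sin g|\ge|g|/2$,
$$|\phi_+-\phi_-|\ge2\,\mathbb E[U\sin g]\ge\mathbb E[Ug]\ge\frac s{40k}.$$

Each product $\phi_+^j\phi_-^{k-1-j}$ lies within $e^{1/4}-1<1/2$ of $1$. Summing over $0\le j<k$ gives
$$|\phi_+^k-\phi_-^k|\ge\frac k2\,|\phi_+-\phi_-|\ge\frac s{80}.$$
The numbers $\phi_\pm^k$ are the expectations, in the two experiments, of the same function of modulus one. The total variation distance between the experiments is therefore at least $s/160$. ∎
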